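# On the Impossibility of Quantum Obfuscation from One-Way Functions Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** No compiler can turn every classical program into a classical black box, because a program can be run on its own code. A program that is a quantum state cannot be copied, and this blocks the argument. The known impossibility theorems for that case rely on Learning with Errors (LWE).

We show that quantum-secure one-way functions suffice. They yield a family of classical circuits whose source code is hidden from superposition queries, but can be recovered from one copy of the output of any efficient quantum compiler. This rules out quantum virtual black-box obfuscation of classical circuits, and copy-protection of all unlearnable functions.

The proof uses the compiler in its own refutation. If some compiler protects a first family of circuits, then we build that compiler's code into a second family, which no compiler protects.

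## 1 Introduction

The subject of this paper is the gap between holding a program and being allowed to call it.

A *virtual black-box (VBB) obfuscator* is meant to close this gap: whatever can be learned from its output should also be learnable by queries. Barak et al. (2001) proved that there is no classical VBB obfuscator. Their counterexample offers homomorphic encryption as a service, and gives up its secret to anyone who can run it on an encrypted input. The holder of the code uses one copy to evaluate another, gate by gate.

The attack needs two copies. It is therefore natural to try compiling a classical circuit into a *quantum state*. The same idea underlies quantum copy-protection (Aaronson, 2009).

### 1.1 Earlier Work

Alagic and Fefferman (2016) extended the classical argument to quantum circuits, assuming one-way functions, provided that the attacker has several copies of the obfuscated state. They left the single-copy case open.

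That case was settled under LWE by Alagic, Brakerski, Dulek and Schaffner (2021). Ananth and La Placa (2021) independently settled it under LWE and quantum fully homomorphic encryption, and also ruled out general copy-protection. Later versions, due to Bitansky, Kellner and Shmueli (2021) and to Ananth and Kaleoglu (2022), use assumptions of the same kind.

The reason for these assumptions is that the only copy of the program cannot answer queries while it is encrypted. So the evaluation key and the final test have to be handed over in advance, as *classical* objects. This calls for homomorphic encryption and compute-and-compare obfuscation. Alagic et al. (2021, §1.3) ask whether the assumption can be relaxed, and identify the recovery of the program after the evaluation as the obstacle.

### 1.2 Objectives

We want to know whether any such structure is needed.

> **Do one-way functions suffice to rule out obfuscation into quantum states?**

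Theorem 1 shows that they do, for efficient obfuscators with negligible correctness error. To our knowledge this is the first such result without a public-key assumption. The LWE theorem of Alagic et al. additionally covers inefficient obfuscators and larger correctness errors. Ours does not.

### 1.3 Turning the Compiler on Itself

We begin with a *first lock*, a quantum version of the circuit of Barak et al. It contains secrets $\alpha$ and $\beta$, and it opens to anyone who holds a separate program that maps $\alpha$ to $\beta$. If every compiler leaks this lock, we are done.

Otherwise some compiler $\mathcal O^*$ protects it. Then the output of $\mathcal O^*$ is a quantum substitute for the missing evaluation key and final test. The *second lock* contains a pseudorandom function $R$, and makes the following demand:

> Compile fresh first locks with $\beta=R(\alpha)$ by running $\mathcal O^*$. Prove that you did so without keeping their keys. Then open them.

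The holder of a program for the second lock can comply, since that program maps $\alpha$ to $\beta$. The holder of an oracle cannot. Most of our work goes into showing that a stateless classical circuit can enforce this demand.

### 1.4 A Road Map

In §2 we state the theorem and collect the results that we quote. In §3 we build the first lock, using the encrypted CNOT of Mahadev (2018a).

In §4 we express the demand as a three-message quantum game. It combines post hoc verification (Fitzsimons, Hajdušek and Morimae, 2018) with the shape of a canonical quantum commitment (Yan, 2022).

In §5 we let a classical circuit referee that game. The measurements come from Mahadev (2018b), and the idea of postponing the choice of basis from Morimae and Yamakawa (2022). States are prepared through a secret bijection, as in the one-shot signatures of Amos et al. (2020) and Shmueli and Zhandry (2025). Bartusek et al. (2025) and Mantri (2026) use related oracles to obtain *positive* results on obfuscation in the oracle model, the latter from one-way functions. We do not rely on their theorems.

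The pieces are assembled in §6.

## 2 Compilers and Locks

### 2.1 Conventions

The security parameter is $\lambda$, and *efficient* means uniform quantum polynomial time. Oracles are classical functions, queried in superposition. We omit evident normalising factors.

We assume throughout that there is a classically computable function that is one-way against efficient algorithms. This gives pseudorandom functions and permutations secure against superposition queries, the latter in both directions (Zhandry, 2012, 2016). Deriving the key from an index $w$ gives a pseudorandom family of permutations $\pi_w$, by the usual small-range hybrid.

A "random" function or permutation in a construction is always a pseudorandom one, whose key is part of the circuit's key. In an efficient experiment that uses it only as an oracle, we pass freely between the pseudorandom and the truly random version.

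We write $\mathrm{Com}_u(\xi;s)$ for the commitment of Naor (1991) to a string $\xi$, with seeds $s$ and public random string $u$. It is computationally hiding. For all but a $2^{-\lambda}$ fraction of $u$, no commitment opens to two different strings.

### 2.2 The Main Theorem

A *keyed family* consists of classical circuits $C_k$ that can be constructed in polynomial time from keys $k\in\{0,1\}^{\mathrm{poly}(\lambda)}$.

**Definition 1.** A *compiler* for a keyed family is a pair of efficient algorithms $(\mathcal O,\mathrm{Ev})$ such that, for some negligible $\nu$ and all $k,x$,
$$\Pr[\mathrm{Ev}(\mathcal O(k),x)=C_k(x)]\ge 1-\nu(\lambda).$$
The quantum state $\mathcal O(k)$ is the *program*.

**Definition 2.** A *lock* is a keyed family of pairs $(K_\kappa,V_\kappa)$. We call the function $K_\kappa$ its *interface* and the predicate $V_\kappa$ its *guard*. The lock is *sealed* if, for uniform $\kappa$, every efficient algorithm with oracle $K_\kappa$ finds an input accepted by $V_\kappa$ with only negligible probability.

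Given a keyed family $F_\sigma$, the *payload*, we form the *locked family*
$$C_{\sigma,\kappa}(0,x)=F_\sigma(x),\qquad C_{\sigma,\kappa}(1,x)=K_\kappa(x),\qquad C_{\sigma,\kappa}(2,w)=\begin{cases}(\sigma,\kappa)&\text{if }V_\kappa(w)=1,\\ \bot&\text{otherwise.}\end{cases}$$

If the lock is sealed, then by (T1) below no efficient algorithm notices when the last case is replaced by $\bot$. So the oracle $C_{\sigma,\kappa}$ can be simulated from the oracle $F_\sigma$.

**Theorem 1.** *Assume that quantum-secure one-way functions exist. For every payload there is a sealed lock with the following property. For every compiler $\mathcal O$ for the locked family, and every polynomial $p$, there is an efficient $E$ such that*
$$\Pr_{\sigma,\kappa}\big[E(\mathcal O(\sigma,\kappa))=(\sigma,\kappa)\big]\ge 1-1/p(\lambda)$$
*for infinitely many $\lambda$.*

The lock does not depend on the compiler, and $E$ receives one copy of the program and nothing else.

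We may assume that compilers use only Hadamard, Toffoli and NOT gates. Indeed, simulate complex gates with one extra qubit (Aharonov, 2003), add that qubit to the output, and apply $XZ$ to it with probability $1/2$. Up to exponentially small error, a program $\varrho$ becomes the equal mixture of $\varrho\otimes\eta$ and its complex conjugate, where $\eta$ is a fixed eigenstate of $Y$. An extractor for this real state can be taken to be real. It then succeeds equally often on the two halves, and so it works on $\varrho\otimes\eta$.

**Lemma 1 (Reuse).** *Let $|\psi\rangle$ purify $\mathcal O(k)$, together with any blank workspace.*

1. *There is an efficient unitary, independent of $k$, that performs a superposition query to $C_k$ and returns $|\psi\rangle$, with error at most $2\sqrt\nu$ in norm.*
2. *Suppose that an algorithm outputs $w$ from $|\psi\rangle$ with probability $\varepsilon$. Running it unitarily, copying the output and undoing the run leaves a state whose inner product with $|w\rangle|\psi\rangle$ is $\varepsilon$.*

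*Proof.* In (2) the inner product is $\langle\psi|U^\dagger\Pi_wU|\psi\rangle=\varepsilon$, where $U$ is the run and $\Pi_w$ projects onto the output $w$. For (1), compute, copy and uncompute with $\mathrm{Ev}$. The error is at most $2\sqrt\nu$ on each input $x$, and the errors for different $x$ are orthogonal. ∎

### 2.3 Four Quoted Results

**(T1) Hybrid bound** (Bennett et al., 1997). Let two oracles differ only on a set $S$. Let $\varphi_1,\dots,\varphi_q$ be the states just before the queries of a run with the first oracle. Then the final states of the two runs differ in norm by at most $2\sum_i\|\Pi_S\varphi_i\|$, where $\Pi_S$ projects onto queries in $S$.

**(T2) Small ranges** (Zhandry, 2012, 2015). Consider an oracle whose values are independent samples from a distribution. Consider also one that draws $r$ samples and assigns to each input a random one of them. With $q$ queries, these can be distinguished with advantage only $O(q^3/r)$. Forward queries distinguish a random permutation of an $r$-element set from a random function with advantage only $O(q^3/r)$.

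**(T3) Measure and reprogram** (Don, Fehr and Majenz, 2020). Suppose that an algorithm makes $q$ queries to a random function $f$, and with probability $\varepsilon$ outputs $(x,w)$ such that $(x,f(x),w)$ satisfies a given predicate. A black-box simulator, which runs the algorithm once, outputs $x$, receives a uniform $c$, and outputs $w$. The triple $(x,c,w)$ satisfies the predicate with probability at least $\varepsilon/(2q+1)^2$.

**(T4) Parallel repetition** (Bostanci, Qian, Spooner and Yuen, 2024, Lemma 5.2). Suppose that a prover wins all of $N$ parallel copies of a three-message quantum game with probability at least $\varepsilon$. Then a uniform algorithm wins a single copy with probability at least $\varepsilon^{1/N}-\eta$. It uses the unitaries of the prover and referee, and their inverses, as black boxes. Its running time is polynomial in their size, $N$, $1/\varepsilon$ and $1/\eta$.

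We record a consequence of (T2).

**Lemma 2 (Masking).** *Let the $\pi_w$ be independent random permutations of $\{0,1\}^n$. Let $\rho$ be a random permutation of $\{0,1\}^{n+1}$, and let $g$ be any fixed Boolean function. With $q$ queries, each of*
$$(w,t)\mapsto\pi_w(t),\qquad (w,t)\mapsto\rho(g(w),\pi_w(t))$$
*can be distinguished from a random function with advantage only $O(q^32^{-n/2})$.*

*Proof.* Regard $w\mapsto\pi_w$ as an oracle whose values are tables. Restrict its range to $2^{\lfloor n/2\rfloor}$ tables, replace each table by a random function, and lift the restriction. This proves the first claim.

For the second, make that replacement, and also replace $\rho$ by a random function. On each of the sets $\{g(w)=0\}$ and $\{g(w)=1\}$ we now have an independent small-range oracle with $2^n$ samples. Apply (T2) twice more. ∎

## 3 The First Lock

We fix the payload from now on. This section builds a sealed lock that can be opened by means of a second program, and which gives that program back.

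### 3.1 Construction

The key contains a string $\xi\in\{0,1\}^\lambda$, commitment seeds $s$, a public string $u$, and a string $\beta\in\{0,1\}^\lambda$. We put
$$\alpha=(\xi,s),\qquad z=\mathrm{Com}_u(\xi;s).$$

Let $n=4\lambda$. For each *level* $\ell\le2^\lambda$ there are random permutations $\rho_\ell$ of $\{0,1\}^{n+1}$ and $\pi_{\ell,w}$ of $\{0,1\}^n$. A *ciphertext* is a pair $c=(\ell,y)$, and $\mathrm{Dec}(c)$ is the first bit of $\rho_\ell^{-1}(y)$.

The interface publishes $(u,z)$ and evaluates
$$\mathrm{Enc}_\ell(w,t)=\rho_\ell\big(g_\ell(w),\pi_{\ell,w}(t)\big).$$
Here $w$ is an *instruction*, whose value is given by the following table.

| Instruction $w$ | Value $g_\ell(w)$ |
|---|---|
| $(\mathsf{const},b)$ | $b$ |
| $(\mathsf{bit},i)$ | the $i$th bit of $\alpha$ |
| $(\mathsf{nand},c,c')$ | $\neg(\mathrm{Dec}(c)\wedge\mathrm{Dec}(c'))$ |
| $(\mathsf{claw},c,a,\mu)$ | $\mu\oplus a\,\mathrm{Dec}(c)$ |
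| $(\mathsf{phase},c,c',d)$ | $d\cdot(b,\,t_0\oplus t_1)$ |

In the last line $d\in\{0,1\}^{n+1}$ and $b=\mathrm{Dec}(c)$. Writing $c'=(\ell',y)$, the strings $t_0,t_1$ are defined by
$$(\mu_0,t^*)=\rho_{\ell'}^{-1}(y),\qquad \mu_a=\mu_0\oplus ab,\qquad t_a=\pi^{-1}_{\ell',(\mathsf{claw},c,a,\mu_a)}(t^*).\tag{1}$$
If $w$ is malformed, or mentions a ciphertext of level $\ge\ell$, then $g_\ell(w)=0$.

The guard accepts the string $\xi$, and any tuple of ciphertexts that decrypts to $\beta$. We call the resulting locked family $C^{(1)}$.

**Proposition 1.** *The first lock is sealed.*

*Proof.* Take the permutations to be truly random. The interface and $\mathrm{Dec}$ are independent of $\beta$, so a tuple of ciphertexts is accepted with probability at most $2^{-\lambda}$.

As for $\xi$, replace $\mathrm{Enc}_\ell$ by a random function for $\ell=2^\lambda,\dots,1$ in turn. When we reach level $\ell$, no other oracle depends on that level's permutations, and $g_\ell$ is determined by $\alpha$ and the lower levels. So Lemma 2 applies, and the total error is $2^\lambda\cdot O(q^32^{-2\lambda})$. Afterwards only $z$ depends on $\xi$, and the commitment is hiding. ∎

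### 3.2 Opening It with a Second Program

**Proposition 2.** *Let $U$ be a polynomial-size circuit of Hadamard, Toffoli and NOT gates. Suppose that $U|\alpha,0\rangle|\psi\rangle$ is negligibly close to $|\alpha,\beta\rangle|\psi\rangle$. Given $U$, one copy of $|\psi\rangle$ and the oracle $C^{(1)}_{\sigma,\kappa}$, an efficient procedure outputs $(\sigma,\kappa)$ and returns $|\psi\rangle$, up to negligible error. This holds for every key.*

*Proof.* We keep the state under a Pauli pad $X^aZ^b$, and we hold ciphertexts for the bits of the pad. The instruction $\mathsf{nand}$ lets us apply any classical circuit to these ciphertexts. Initially the physical state is $|0,0\rangle|\psi\rangle$. The $X$-pad on the first register is $\alpha$, and the rest of the pad is zero.

A Clifford gate changes the pad in a known way. A Toffoli gate is a doubly controlled $Z$ conjugated by a Hadamard. Moving a doubly controlled $Z$ past an $X$-pad $(a_1,a_2,a_3)$ produces Pauli operators, together with
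$$\mathrm{CZ}_{23}^{a_1}\,\mathrm{CZ}_{13}^{a_2}\,\mathrm{CZ}_{12}^{a_3}.$$
To cancel these factors it suffices to be able to apply $\mathrm{CNOT}^b$, given a ciphertext $c$ of $b$.

Let $a$ denote the value of the control qubit. Prepare $\sum_{\mu,t}|\mu,t\rangle$, compute $\mathrm{Enc}_\ell((\mathsf{claw},c,a,\mu),t)$ at a fresh level $\ell$, and measure the result $y$. For each $a$, exactly one pair survives, namely the pair $(\mu_a,t_a)$ of (1).

Add $\mu$ to the target qubit. Then measure $(\mu,t)$ in the Hadamard basis, obtaining $d$. The net effect is $\mathrm{CNOT}^b$, followed by $X^{\mu_0}$ on the target and $Z^{d\cdot(b,t_0\oplus t_1)}$ on the control. Now $(\ell,y)$ is a ciphertext of $\mu_0$, and $\mathsf{phase}$ supplies one for the other exponent. So we can update the pad. Only polynomially many levels are used.

After evaluating $U$, measure the second register and compute ciphertexts of $\beta$. Submit them to the guard, which returns $(\sigma,\kappa)$. With $\kappa$ in hand, decrypt the pad and remove it from $|\psi\rangle$. ∎

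### 3.3 Compilers That Resist

**Definition 3.** A compiler $\mathcal O$ for $C^{(1)}$ *resists* if there is a polynomial $p$ such that every efficient algorithm, given $\mathcal O(\sigma,\kappa)$ for a uniform key, finds $\xi$ with probability at most $1-1/p(\lambda)$ for all large $\lambda$.

From here to the end of §5, we fix a compiler $\mathcal O^*$ that resists, with polynomial $p$.

Let $R$ be a function from $|\alpha|$ bits to $\lambda$ bits. An *$R$-puzzle* is a program $\mathcal O^*(\sigma,\kappa)$ whose key is uniform subject to $\beta=R(\alpha)$. Its *solution* is $\alpha$. By Proposition 2, a program for $R$ solves such puzzles. We now show that an oracle for $R$ does not.

**Lemma 3.** *For an efficient $A$, let $s(R)$ be the probability that $A^R$ solves an $R$-puzzle. For a uniformly random function $R$, the probability that $s(R)\ge1-1/(4p)$ is negligible.*

*Proof.* Suppose that this probability is at least $1/L$ for a polynomial $L$ and infinitely many $\lambda$. We work with those $\lambda$.

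*Selecting an oracle.* Take $\lambda L$ independent random functions $R_i$. Estimate each $s(R_i)$ to within $1/(16p)$ on self-made puzzles, and select the best index $i$. The expected value of $s(R_i)$ is at least $1-3/(8p)-\mathrm{negl}$.

Now draw $\alpha$ and strings $\beta_j$ uniformly, and let $R'_j$ be $R_j$ with its value at $\alpha$ changed to $\beta_j$. The $R'_j$ are uniform and independent of $\alpha$. So the same bound holds if we select $i$ using the $R'_j$, and run $A^{R'_i}$ on a puzzle containing $(\alpha,\beta_i)$.

By (T1), selecting with the $R_j$ instead changes this probability negligibly. After that change, the puzzle has a uniform key that is independent of $(i,R_i)$. We conclude that, for a uniform key,
$$\Pr\big[A^{R'}(\mathcal O^*(\sigma,\kappa))=\alpha\big]\ge1-1/(2p),\tag{2}$$
where $R'$ is the selected $R_i$, changed to $\beta$ at $\alpha$.

*Removing the change.* An attacker who holds a program $|\psi\rangle$ for a uniform key can read $(u,z)$, by Lemma 1, and can select $R_i$. It cannot simulate $R'$.

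Let $A$ make $q$ queries. Let $\mathcal A$ be the unitary that runs $A^{R_i}$ up to a uniformly chosen query or to its end. Let $\Pi$ test whether that query or output is an opening of $z$. Put $M=\langle0|\mathcal A^\dagger\Pi\mathcal A|0\rangle$, where $|0\rangle$ is the blank workspace.

Since $\alpha$ is an opening of $z$, (T1) and Cauchy–Schwarz show that, on any input vector $v$, the norm of the part of the final state in which $A^{R'}$ outputs $\alpha$ is at most
$$2(q+1)\langle v|M|v\rangle^{1/2}.$$
Let $\eta=(16p(q+1))^{-2}$, and let $\psi_\ge$ be the component of $\psi$ on the eigenvalues $\ge\eta$ of $M$. On input $\psi$, that norm is then at most $\|\psi_\ge\|+1/(8p)$. By (2) and Minkowski's inequality,
$$\mathbb E\|\psi_\ge\|^2\ge1-3/(4p).$$

Following Marriott and Watrous (2005), the attacker alternately measures $\mathcal A^\dagger\Pi\mathcal A$ and whether the workspace is blank. It stops when the first of these measurements succeeds. The two projectors preserve the orthogonal Jordan blocks indexed by the eigenvectors of $M$. In a block with eigenvalue $\mu$, the first attempt and $k$ further rounds all fail with probability
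$$(1-\mu)\big(1-2\mu(1-\mu)\big)^k.$$
For $\mu\ge\eta$ and $k=\lambda/\eta^2$ this is at most $\eta$.

On success, the attacker applies $\mathcal A$ and measures an opening of $z$. By binding, this opening contains $\xi$. The overall probability is at least $1-3/(4p)-\eta-\mathrm{negl}$, which exceeds $1-1/p$. This contradicts resistance. ∎

## 4 A Game about the Compiler

A prover who makes its own puzzle knows the solution. To prevent this, we ask it to make the puzzle coherently and to surrender the purification. It must then either prove that it did so, or solve the puzzle.

### 4.1 The History State

Consider the following circuit, all of whose qubits start at $0$.

1. Put every part of the key except $\beta$ into uniform superposition.
2. Add $R(\alpha)$ to the register $\beta$.
3. Copy the key, and run $\mathcal O^*$ unitarily on the copy.
4. Set a *flag* qubit to $1$.

Call an operator *diagonal* if it is diagonal in some product of single-qubit $X$ and $Z$ bases. Toffoli, CNOT, NOT and the gate in step 2 are diagonal involutions.

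As in Ma and Natarajan (2026), Hadamard gates can be built from such gates. Let $D=\mathrm{CZ}$ and $D'=(H\otimes H)D(H\otimes H)$. Then
$$H\otimes H=D'DD'\cdot\mathrm{SWAP},$$
and SWAP is three CNOTs. The second Hadamard can act on a spare qubit.

So our circuit is a sequence $U_1,\dots,U_T$ of diagonal involutions, of which the last sets the flag. We pad it at the front with identities, so that $T+1$ is a power of two. Its *history state* (Kitaev, Shen and Vyalyi, 2002) is
$$|\Phi\rangle=\frac1{\sqrt{T+1}}\sum_{t=0}^T|1^t0^{T-t}\rangle\otimes U_t\cdots U_1|0\rangle.$$
With the oracle $R$, we can efficiently prepare this state and project onto it.

Let $\mathsf P$ consist of the output of $\mathcal O^*$ and the flag. Let $\mathsf G$ be everything else, including the clock and the key. The flag is $1$ exactly when the last clock qubit is $1$. In that case $\mathsf P$ holds an $R$-puzzle, whose key is in $\mathsf G$.

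**Lemma 4.** *There are polynomially many projectors $h_0,\dots,h_{J-1}$ such that $h_e|\Phi\rangle=0$ for all $e$, and*
$$\sum_eh_e\ \ge\ \gamma\,(1-|\Phi\rangle\langle\Phi|),\qquad\gamma=\frac1{2(T+1)^2}.$$
*Each $h_e$ is diagonal in a basis $\theta_e$ that does not depend on $R$, and its eigenvalues can be computed efficiently with the oracle $R$. Moreover $J$ is a power of two, $h_0=0$, and $\theta_0$ is the $Z$ basis on every qubit.*

*Proof.* Take the following projectors, padded with zeros.

- Two consecutive clock qubits read $01$.
- The first clock qubit is $0$, and a given work qubit is $1$.
- For each $t$: the operator $\frac12(1-X_t\otimes U_t)$, controlled on clock qubit $t-1$ being $1$ and clock qubit $t+1$ being $0$. Here $X_t$ acts on clock qubit $t$, and controls that do not exist are omitted.

These are diagonal and annihilate $|\Phi\rangle$. They preserve the span of the legal clock strings, and on its complement their sum is at least $1$.

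On the legal span, conjugate by $\sum_t|t\rangle\langle t|\otimes U_t\cdots U_1$. The sum splits over work strings. For a string of weight $k$ it is the quadratic form
$$k|f_0|^2+\tfrac12\sum_{t=1}^T|f_t-f_{t-1}|^2$$
in the clock amplitudes $f_t$. If $k\ge1$, or if $k=0$ and $\sum_tf_t=0$, then by Cauchy–Schwarz each $|f_t|^2$ is at most $2(T+1)$ times this form. Summing over $t$ gives the bound. ∎

### 4.2 The Game and Its Soundness

**Definition 4.** The game $\Gamma_R$ is played as follows.

1. The prover sends $\mathsf G$.
2. The referee sends a uniform bit $c$.
3. If $c=0$ the prover sends $\mathsf P$. If $c=1$ it sends a string $a$.

The referee then draws a uniform $e$, and measures the qubits that it holds in the basis $\theta_e$.

- If $c=0$, it rejects when $h_e$ has eigenvalue $1$ on the outcome.
- If $c=1$, it rejects when $e=0$, the last clock qubit is $1$, and the register $\alpha$ differs from $a$.

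In all other cases the prover wins.

Put $\delta=\gamma/(40pJ(T+1))$ and $N=\lceil\lambda/\delta\rceil$.

**Proposition 3.** *For uniform $R$, every efficient prover with oracle $R$ wins all of $N$ parallel copies of $\Gamma_R$ with only negligible probability.*

*Proof.* First fix $R$, and consider a prover that wins one copy with probability at least $1-\delta$. We turn it into a puzzle solver.

Let $\varphi$ be the purified state after the first message. Let $A_0,A_1$ be the prover's unitaries for the two challenges. Neither touches $\mathsf G$. Let $W$ project onto the event that the last clock qubit is $1$ and $a\ne\alpha$. Write $\Phi$ for $|\Phi\rangle\langle\Phi|$, and put $\zeta=2\delta J/\gamma$.

The prover loses on each challenge with probability at most $2\delta$. By Lemma 4,
$$\|(1-\Phi)A_0\varphi\|^2\le\zeta,\qquad\|WA_1\varphi\|^2\le2\delta J\le\zeta.$$
Hence
$$\|WA_1A_0^\dagger\,\Phi A_0\varphi\|^2\le4\zeta.\tag{3}$$

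The solver prepares $A_0\varphi$ and measures $\Phi$. If the outcome is positive, the state is a product $|\Phi\rangle|\chi\rangle$. The solver then replaces $\mathsf P$ by the given puzzle, with the flag set to $1$. It applies $A_1A_0^\dagger$ and outputs $a$.

Since $\mathsf G$ is never touched, this is the experiment in (3) conditioned on the clock reading $T$. That event has probability $1/(T+1)$. So the solver fails with probability at most
$$\zeta+4(T+1)\zeta\le5(T+1)\zeta=1/(4p).$$

Now suppose that a prover wins all $N$ copies with probability at least $2\varepsilon$, for an inverse polynomial $\varepsilon$ and infinitely many $\lambda$. For at least an $\varepsilon$ fraction of the functions $R$, it wins with probability at least $\varepsilon$. For each of these, (T4) gives a prover that wins one copy with probability at least
$$\varepsilon^{1/N}-\delta/2\ge1-\delta,$$
once $\lambda$ is large. The transformation is black-box, so we obtain a single efficient oracle algorithm for all these $R$. The corresponding solver contradicts Lemma 3. ∎

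## 5 A Classical Circuit as Referee

A circuit cannot receive qubits, and it can be rewound and queried in superposition. We deal with these two difficulties in turn. Throughout, the game is the $N$-fold repetition of $\Gamma_R$, and $m$ is the number of qubits in $N$ copies of $\mathsf G\mathsf P$.

### 5.1 Reports instead of Qubits

We use $2m$ *positions*: one for each qubit, and an unused twin for each qubit. A *session* $\omega$ consists of the following uniformly random data:

- the referee's choices $e_1,\dots,e_N$;
- for each position $j$, a bit $v_j$ and two labels $x_{j,0},x_{j,1}\in\{0,1\}^\lambda$.

The $e_i$ determine a basis $\theta_j\in\{X,Z\}$ for each qubit. Its twin gets the opposite basis. Put
$$S_j=\begin{cases}\{(v_j,x_{j,v_j})\}&\text{if }\theta_j=Z,\\ \{(0,x_{j,0}),(1,x_{j,1})\}&\text{if }\theta_j=X,\end{cases}\qquad S_\omega=\prod_jS_j.$$
Because of the twins, $|S_\omega|=2^m$ for every $\omega$. We write $|S_\omega\rangle$ for the uniform superposition over this set.

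In the *classical game*, the prover receives one copy of $|S_\omega\rangle$ and a membership oracle for $S_\omega$. Instead of the qubit at position $j$, it sends a *report* $(r,r',d)$, consisting of two bits and a nonzero $d\in\{0,1\}^\lambda$. The referee takes the outcome of its measurement to be
$$r\oplus v_j\quad\text{if }\theta_j=Z,\qquad\qquad r'\oplus d\cdot(x_{j,0}\oplus x_{j,1})\quad\text{if }\theta_j=X.\tag{4}$$
Otherwise the game is unchanged.

An honest prover can report any qubit without knowing the basis. It applies a CNOT from the qubit to the first bit of position $j$, and measures that bit to obtain $r$. It then measures the qubit and the label in the Hadamard basis, obtaining $r'$ and $d$.

If $\theta_j=Z$, then $r\oplus v_j$ is a $Z$ measurement of the qubit. If $\theta_j=X$, then measuring $r$ turns $\sum_bf_b|b\rangle$ into $\sum_bf_b|b\rangle|x_{j,b\oplus r}\rangle$, so (4) is an $X$ measurement. In both cases $d$ is uniform.

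**Lemma 5.** *For every efficient prover in the classical game there is an efficient prover in the quantum game whose winning probability, for every $R$, is smaller by at most a negligible amount.*

*Proof.* We may give the prover a separate membership oracle for each $S_j$. Let it make $q$ queries. Fix the $e_i$. We modify the game at one position at a time, in two steps, and we drop the index $j$.

*Step 1: keeping a record.* This device is similar to the compressed oracle of Zhandry (2019). Prepare $\sum_{b,x}|b,x\rangle|b,x\rangle$, and give the first half to the prover. Keep the second half $(\bar b,\bar x)$ as a *record*. Answer membership queries by testing equality with the record, and call this query unitary $Q$.

Let $\Pi_d$ project $\bar x$ onto $H^{\otimes\lambda}|d\rangle$. This vector has overlap $2^{-\lambda/2}$ with each basis vector, so
$$\|(Q-1)\Pi_d\|,\ \|\Pi_d(Q-1)\|\le2\cdot2^{-\lambda/2}.\tag{5}$$

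At the end of the game, decode a report as follows.

- If $\theta=Z$, measure $\bar b$ in the $Z$ basis and add $r$.
- If $\theta=X$, measure $\Pi_d$. If the result is positive, measure $\bar b$ in the $X$ basis and add $r'$. Otherwise use a fresh random bit.

For $\theta=Z$ this is exactly the original game, because the record is only ever used as a control.

For $\theta=X$, purify the two labels of the original game, and define a linear map $\mathcal J$ from records to pairs of labels by
$$\mathcal J|0,x\rangle=|x\rangle|+\rangle,\qquad\mathcal J|1,x\rangle=|+\rangle|x\rangle,$$
where $|+\rangle$ is the uniform superposition. This map has norm $\sqrt2$, and it takes the new initial state to the original one.

A query whose first bit is $\bar b$ acts identically on the two sides of $\mathcal J$. Any other query acts trivially on the record, and on the other side it tests a label in state $|+\rangle$. So each query commutes with $\mathcal J$ up to $O(2^{-\lambda/2})$. The original final state is therefore within $O(q2^{-\lambda/2})$ of the image under $\mathcal J$ of the new one.

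The original referee uses the labels only through the observable $Z^d\otimes Z^d$. Taking matrix elements gives
$$\mathcal J^\dagger\mathcal J=1+X\otimes\Pi_0,\qquad\mathcal J^\dagger(Z^d\otimes Z^d)\mathcal J=X\otimes\Pi_d\quad(d\ne0).$$
The component of the record in $\Pi_0$ starts with norm $2^{-\lambda/2}$, and stays negligible by (5). Also, $X\otimes\Pi_d$ is exactly the expected sign of our decoded bit before $r'$ is added.

Once the other data are fixed, acceptance is an affine function of this sign. So the two winning probabilities differ negligibly. The same holds, with the first identity alone, if the position is never reported.

*Step 2: extracting a qubit.* Measure $\Pi_d$ as soon as the report is sent, whichever the basis. If the result is positive, answer all later queries at this position with "no". By (5), this has negligible effect. For $\theta=Z$, note that an additional measurement of $\Pi_d$ at the very end would have no effect.

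If the result is positive, $\bar b$ is never used again. We send it to the referee, after applying $X^rZ^{r'}$.

If the result is negative, we copy $\bar b$ into a fresh qubit by a CNOT, and send the copy after applying $X^r$. From then on $\bar b$ is used only as a control. So a $Z$ measurement of the copy gives $r\oplus\bar b$, and an $X$ measurement gives a fresh random bit.

In both cases, measuring the transmitted qubit in the basis $\theta$ performs the decoding of Step 1.

When every position has been treated, nothing on the prover's side depends on $\omega$. Together with the records, it is a prover for the quantum game. ∎

### 5.2 One Copy per Session

It remains to hand out the states $|S_\omega\rangle$. In this subsection $n=2m(\lambda+1)$ is the length of the strings in $S_\omega$. Let $L_\omega:\{0,1\}^m\to S_\omega$ be the evident bijection.

A *dispenser* consists of a random permutation $\pi$ of $\{0,1\}^{1+n+m}$ and two random functions. These assign to each $y\in\{0,1\}^n$ a session $\omega(y)$ and a tag $\tau(y)\in\{0,1\}^{2n}$. The dispenser provides two oracles:
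$$\mathrm{Fwd}(t)=\big(y,\tau(y),L_{\omega(y)}(i)\big)\quad\text{if }\pi(t)=(0,y,i),$$
$$\mathrm{Inv}\big(y,\tau(y),L_{\omega(y)}(i)\big)=\pi^{-1}(0,y,i).$$
Both return $\bot$ on all other inputs.

To draw a session, query $\mathrm{Fwd}$ on the uniform superposition and measure $(y,\tau(y))$, trying again if the answer is $\bot$. Then erase $t$ using $\mathrm{Inv}$. This leaves $|S_{\omega(y)}\rangle$.

The next lemma shows that a dishonest user can do little better.

**Lemma 6.** *Let $\mathrm{Acc}_\omega$ be a predicate, which may depend on further oracles that are independent of the dispenser. Suppose that $A$ makes $q\ge1$ queries to a truly random dispenser, and with probability $\varepsilon$ outputs $(y,\tau(y),w)$ such that $\mathrm{Acc}_{\omega(y)}(w)$ holds.*

*Then there is an algorithm $B$ which, given one copy of $|S_\omega\rangle$ and a membership oracle for $S_\omega$, with $\omega$ uniform, outputs $w$ satisfying $\mathrm{Acc}_\omega$ with probability at least*
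$$\frac{\varepsilon}{8q^2}-3\cdot2^{-n}.$$
*If $A$ is efficient then so is $B$, given its own random functions and permutation.*

*Proof.* Choose $y^*$ uniformly, and write $\tau^*=\tau(y^*)$ and $\omega=\omega(y^*)$. Let $\mathcal Z$ be the set of triples $(b,y,i)$ with $b=1$ or $y=y^*$. Identify it with the integers modulo $M=2^{n+m}+2^m$. We also read $n$-bit strings as integers.

Let $D_\varnothing$ be the dispenser with session $y^*$ deleted. Thus $\mathrm{Fwd}(t)=\bot$ whenever $\pi(t)\in\mathcal Z$, and $\mathrm{Inv}$ always fails at $y^*$. This oracle is independent of $\omega$ and $\tau^*$.

For $\Delta\in\mathcal Z$, let $D_\Delta$ put the session back at offset $\Delta$. For each $x\in S_\omega$, it sets
$$\mathrm{Fwd}\big(\pi^{-1}(\Delta+x)\big)=(y^*,\tau^*,x),\qquad\mathrm{Inv}(y^*,\tau^*,x)=\pi^{-1}(\Delta+x).$$
Then $D_\Delta$ is the true dispenser for $\pi$ followed by a permutation of $\mathcal Z$. So it has the distribution of a true dispenser, independently of $y^*$.

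Let $W$ project onto successful outputs with $y=y^*$. For uniform $\Delta$, the run with $D_\Delta$ passes $W$ with probability $\varepsilon2^{-n}$.

Let $\varphi_i$ be the state just before query $i$ in the run with $D_\varnothing$, and let $\varphi_{\rm end}$ be its final state. Let $U_i^\Delta$ be the rest of the run after query $i$, using $D_\Delta$. Let $\Pi_\Delta$ project onto forward queries $t$ with $\pi(t)\in\Delta+S_\omega$. Let $\Pi^*$ project onto inverse queries that contain $\tau^*$.

The two oracles agree outside these projectors. Telescoping, the final state of the run with $D_\Delta$ is
$$\varphi_{\rm end}+\sum_{i=1}^qU_i^\Delta\Big((D_\Delta-D_\varnothing)\Pi^*+D_\Delta\Pi_\Delta-D_\varnothing\Pi_\Delta\Big)\varphi_i.$$

Since $\tau^*$ is independent of the run with $D_\varnothing$, both $\mathbb E\|W\varphi_{\rm end}\|^2$ and $\mathbb E\|\Pi^*\varphi_i\|^2$ are at most $2^{-2n}$. Applying Cauchy–Schwarz to the $3q+1$ terms, we obtain
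$$\varepsilon2^{-n}\le(3q+1)\big((4q+1)2^{-2n}+\Sigma\big),\qquad\Sigma=\sum_{i=1}^q\ \sum_{D\in\{D_\Delta,D_\varnothing\}}\mathbb E\|WU_i^\Delta D\,\Pi_\Delta\varphi_i\|^2.\tag{6}$$

We now describe $B$. It samples everything except $\omega$, and picks one of the $2q$ terms of $\Sigma$ uniformly. It runs $A$ with $D_\varnothing$ to obtain $\varphi_i$. It measures whether the query is a forward query $t$ with $\pi(t)\in\mathcal Z$, and gives up if not.

Next, $B$ applies $|x\rangle\mapsto|\pi(t)-x\rangle$ to its copy of $|S_\omega\rangle$, and measures that register. On outcome $\Delta$, the unnormalised state is exactly $2^{-m/2}\Pi_\Delta\varphi_i$.

Knowing $\Delta$, it can implement $D_\Delta$ with the membership oracle. It answers the current query as the chosen term prescribes, and finishes the run with $D_\Delta$. Summing over the $M$ outcomes, its success probability is at least
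$$\frac{M2^{-m}}{2q}\,\Sigma\ \ge\ \frac{2^n}{2q}\,\Sigma.$$
Together with (6), this proves the claim. ∎

### 5.3 The Second Lock

The interface of the second lock provides:

- a random function $R$;
- a dispenser;
- a challenge oracle $(w_1,t)\mapsto\pi'_{w_1}(t)$, where the $\pi'_{w_1}$ are random permutations of $\{0,1\}^N$.

The guard accepts $(y,\tau,w_1,t,w_2)$ if $\tau=\tau(y)$ and the transcript
$$\big(w_1,\ \pi'_{w_1}(t),\ w_2\big)$$
wins the classical game with session $\omega(y)$.

All of this is computable in classical polynomial time. In particular, the guard only evaluates the predicates of Lemma 4, and never simulates $\mathcal O^*$. We call the resulting locked family $C^{(2)}$.

**Proposition 4.** *The second lock is sealed.*

*Proof.* Suppose that an efficient algorithm finds an accepted input with non-negligible probability. Make all the functions and permutations truly random. By Lemma 2, we may replace the challenge oracle by a random function.

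By Lemma 6, there is then an algorithm that produces a winning transcript from a single copy of $|S_\omega\rangle$ and a membership oracle. By (T3), it yields an interactive prover for the classical game. Lemma 5 turns this into a prover for the quantum game.

Each step loses at most a polynomial factor and a negligible term. The final prover simulates its random oracles, other than $R$, pseudorandomly. This contradicts Proposition 3. ∎

**Proposition 5.** *For every compiler $\mathcal O$ for $C^{(2)}$, there is an efficient algorithm that recovers every key $(\sigma,\kappa)$ from one copy of $\mathcal O(\sigma,\kappa)$, except with negligible probability.*

*Proof.* Let $|\psi\rangle$ be the purified program. By Lemma 1 it serves as an oracle. The same lemma gives a circuit that computes $R$ from it and returns it, as Proposition 2 requires. We proceed as follows.

1. Draw a session, and prepare $N$ copies of $|\Phi\rangle$.
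2. Report all the registers $\mathsf G_i$ honestly, obtaining $w_1$.
3. Choose $t$ uniformly, and compute $c=\pi'_{w_1}(t)$.
4. For each $i$ with $c_i=0$, report $\mathsf P_i$ honestly.
5. For each $i$ with $c_i=1$, measure the flag. If it is $0$, answer arbitrarily. If it is $1$, then $\mathsf P_i$ holds a program for a first lock with $\beta=R(\alpha)$. Use that program as the oracle in Proposition 2, and use $|\psi\rangle$ as the second program. Answer with the resulting $\alpha$.
6. Submit the transcript to the guard, using $|\psi\rangle$.

Since $\pi'_{w_1}$ is a permutation, $c$ is uniform and independent of everything before it, for every key. So we may fix $c$ in advance. Steps 2 and 5 then act on disjoint registers, and in the analysis we may perform step 5 first.

Proposition 2 holds for each key stored in $\mathsf G_i$. Step 5 does not touch $\mathsf G_i$, so the proposition also holds for their superposition. Thus, up to negligible error, each puzzle is answered with the value of its register $\alpha$, and $|\psi\rangle$ is returned unentangled for the next one.

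The honest reports perform the referee's measurements, except in the negligible event that some $d$ is zero. Copies with $c_i=0$ pass because $h_e|\Phi\rangle=0$. Copies with $c_i=1$ pass because either the last clock qubit is $0$ or the answer is correct. So the guard releases the key. ∎

## 6 No Compiler Is a Black Box

*Proof of Theorem 1.* If some compiler for $C^{(1)}$ resists, use it to build the second lock. Propositions 4 and 5 give the theorem.

Otherwise take the first lock, which is sealed by Proposition 1. Given a compiler and a polynomial $p$, some efficient algorithm finds $\xi$ with probability at least $1-1/(4p)$ for infinitely many $\lambda$. Run it, copy its output, undo the run, and submit the output to the guard. By Lemma 1, and convexity over the key, this yields $(\sigma,\kappa)$ with probability at least
$$\big(1-1/(4p)\big)^2-\mathrm{negl}\ \ge\ 1-1/p.\qquad∎$$

A *quantum VBB obfuscator with error $\epsilon$* is a compiler for all classical circuits with the following property. For every efficient $A$ there is an efficient simulator $S$ such that, for all sufficiently large circuits $C$,
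$$\big|\Pr[A(\mathcal O(C))=1]-\Pr[S^C(1^{|C|})=1]\big|\le\epsilon(|C|).$$
There is no auxiliary input. The usual definition asks for negligible error, and error $1/2$ is achieved by a simulator that tosses a coin.

**Corollary 1.** *If quantum-secure one-way functions exist, then there is no quantum VBB obfuscator for classical circuits, even with error $1/2-1/\mathrm{poly}$.*

*Proof.* Let $\sigma=(b,s,u)$, with $b$ a bit, and let the payload be the constant function with value $(u,\mathrm{Com}_u(b;s))$. Pad the locked circuits to a size that depends only on $\lambda$.

By Theorem 1, for any polynomial $p$, some adversary outputs $b$ with probability at least $1-1/p$ for infinitely many $\lambda$. The lock is sealed and the commitment is hiding, so every simulator outputs $b$ with probability at most $1/2+\mathrm{negl}$. Hence some circuit has a gap of at least $1/2-1/p-\mathrm{negl}$. Since $p$ is arbitrary, the claim follows. ∎

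**Corollary 2.** *If quantum-secure one-way functions exist, then there is a family of classical circuits with both of the following properties.*

1. *It is unlearnable: after superposition queries to a random member $C$, no efficient algorithm can predict $C(0,x)$ at a fresh uniform $x$ with non-negligible probability.*
2. *It cannot be copy-protected: for every compiler and every polynomial $p$, an efficient pirate obtains the classical circuit and also hands back the program, with joint probability at least $1-1/p$ for infinitely many $\lambda$.*

Here handing back the program means passing the projection onto its original purified state.

*Proof.* Take as payload a pseudorandom function from $\lambda$ bits to $\lambda$ bits. Since the lock is sealed, (1) reduces to the unpredictability of the payload. For (2), apply Theorem 1 with $2p$, followed by Lemma 1(2). ∎

## 7 Conclusions & Future Work

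We have removed LWE, homomorphic encryption and compute-and-compare obfuscation from the single-copy impossibility theorems. If classical programs can be pseudorandom against quantum queries, then some of them cannot be protected by any efficient quantum encoding.

Three questions remain.

1. **Which lock is it?** The proof exhibits two candidates and shows that one of them works. We do not know how to obtain from one-way functions a single explicit family with overwhelming extraction probability for all large $\lambda$.

2. **What about inefficient or inaccurate compilers?** The second lock checks a run of $\mathcal O^*$, and the attack reuses the program many times. Both efficiency and negligible correctness error are therefore essential to this argument.

3. **Can the last assumption be removed?** Barak et al. derive one-way functions from the obfuscator itself. We know of no way to do so when the obfuscator outputs a quantum state. By Corollary 1, a quantum VBB obfuscator can exist only if there are no quantum-secure one-way functions.
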